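\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbf C}
\newcommand{\Rig}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\TT}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\ff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\rr}{\mathbf r}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Range of the elastic Dirichlet-to-Neumann map]{Range characterization and exact realization of nonlocal inclusions for the elastic Dirichlet-to-Neumann map}
\author{Claude}
\date{Autonomous unpublished manuscript}

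\begin{abstract}
We determine which operators are elastic Dirichlet-to-Neumann maps of three-dimensional bodies that are homogeneous near a connected real-analytic boundary. The elasticity tensors considered are bounded, measurable, fully symmetric and uniformly positive. We prove that an operator is such a map if and only if it is symmetric and nonnegative, its null space consists of the rigid motions, and it differs from the map of the homogeneous body by a real-analytic integral kernel. Thus the data obey no further compatibility condition, although the inverse problem is formally overdetermined. The result follows from a realization theorem: every coercive inclusion energy that vanishes on rigid motions, however nonlocal, has exactly the same exterior response as an ordinary elastic medium, and this medium may contain any prescribed object. In particular, any finite number of positive elastic Steklov eigenvalues can be changed at will while all the other eigenvalues and all eigenvectors stay fixed.
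\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain. For a displacement $u$ we write $e(u)=\frac12(\nabla u+\nabla u^t)$, and we denote by $\Rig$ the six-dimensional space of rigid motions, on which $e(u)=0$. A \emph{medium} is a measurable field $\C(x)$ of symmetric operators on the space of symmetric $3\times3$ matrices, with $B^{-1}\le \C(x)\le B$ for some constant $B$. Its \emph{elastic Dirichlet-to-Neumann map} $\Xi_{\C}:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ sends $f$ to the traction $(\C e(u))\nu$ of the solution of
\begin{equation}
\operatorname{div}\C e(u)=0\ \text{ in }\Omega,\qquad u=f\ \text{ on }\partial\Omega .
\end{equation}
Equivalently,
\begin{equation}
\langle\Xi_{\C}f,f\rangle=\min_{u|_{\partial\Omega}=f}a_{\C}(u),\qquad a_{\C}(u)=\int \C e(u):e(u)\,dx .
\end{equation}
Throughout the paper $\C_0$ is a fixed constant medium, for instance the isotropic one with Lam\'e constants $\mu>0$, $3\lambda+2\mu>0$. We put $\Xi_0=\Xi_{\C_0}$ and $\|u\|_U^2=\int_U\C_0e(u):e(u)\,dx$.

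Most work on the elastic version of Calder\'on's problem \cite{Cal} concerns injectivity. Nakamura and Uhlmann \cite{NU} and Eskin and Ralston \cite{ER} treated isotropic media with nearly constant shear modulus. Uniqueness for all smooth Lam\'e parameters was obtained recently in \cite{OA1} and \cite{DD}. On Riemannian manifolds, Liu \cite{Liu} computed the full symbol of the map. He used it to recover real-analytic metrics under geometric assumptions, and to calculate invariants of the elastic Steklov spectrum. Here we study the image of $\C\mapsto\Xi_{\C}$.

\smallskip
Problem A: \ Which operators on $\partial\Omega$ are elastic Dirichlet-to-Neumann maps?

\smallskip
Problem B: \ Which inclusions, possibly with a nonlocal constitutive law, have exactly the same exterior response as an ordinary medium?
\smallskip

For the conductivity equation, Problem A has been answered for circular planar networks \cite{CIM} and for Riemann surfaces \cite{HM}. In three dimensions the kernel of $\Xi_{\C}$ depends on four variables and $\C$ on three, so one expects infinitely many hidden relations in the data. For elastic spring networks, where the data form a finite matrix, the possible responses are known \cite{CS,GMO}. For continua, the closest earlier result is the theorem of Camar-Eddine and Seppecher \cite{CS}. It states that every nonnegative lower semicontinuous quadratic functional vanishing on $\Rig$ is a Mosco limit of elastic energies. This describes a closure: the approximating media have no common ellipticity bounds, and the limit is in general not a medium.

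Problem B contains the question of perfect cloaking. The conductivity cloaks of Greenleaf, Lassas and Uhlmann \cite{GLU} are degenerate. In elasticity, changes of variables also destroy the symmetries of the tensor \cite{MBW,YG}; see \cite{HL,CDGH} for approximate cloaks. Two different uniformly elliptic scalar conductivities with equal boundary data were constructed in \cite{OA2}. That is a nonuniqueness theorem, in which the common data are not prescribed.

We solve Problem A for bodies that are homogeneous near an analytic boundary, and Problem B for all coercive inclusions.

\begin{theorem}\label{T1}
Let $\Omega\subset\R^3$ be a bounded domain with connected real-analytic boundary, and let $\Xi:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ be a bounded operator. There is a medium $\C$, equal to $\C_0$ near $\partial\Omega$, with $\Xi_{\C}=\Xi$ if and only if
\begin{enumerate}
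\item[(a)] $\Xi$ is symmetric and nonnegative, and its null space is $\Rig|_{\partial\Omega}$;
\item[(b)] $\Xi-\Xi_0$ has a real-analytic integral kernel on $\partial\Omega\times\partial\Omega$.
\end{enumerate}
\end{theorem}

No smallness of $\Xi-\Xi_0$ is assumed. Let $0=\tau_1=\dots=\tau_6<\tau_7\le\cdots$ be the elastic Steklov eigenvalues of the homogeneous body, and let $v_k$ be orthonormal eigenvectors, $\Xi_0v_k=\tau_kv_k$.

\begin{corollary}\label{C1}
Let $\Omega$ be as in Theorem \ref{T1}, and let $\tau_7',\dots,\tau_n'$ be any positive numbers. There is a medium $\C$, equal to $\C_0$ near $\partial\Omega$, such that $\Xi_{\C}v_k=\tau_k'v_k$ for $7\le k\le n$ and $\Xi_{\C}v_k=\tau_kv_k$ for all other $k$.
\end{corollary}

Both statements rest on the following theorem.

\begin{theorem}\label{T2}
Let $K\Subset\Omega\subset\R^3$ be bounded Lipschitz domains, with $\partial K$ connected. Let $a_K$ be any quadratic form on $H^1(K)$ such that $B_0^{-1}\|u\|_K^2\le a_K(u)\le B_0\|u\|_K^2$ for some $B_0$. Let $\C_Z$ be any medium on a compact set $Z\subset K$. Then there is a medium $\C$ in $\Omega$, equal to $\C_Z$ on $Z$ and to $\C_0$ outside a prescribed neighborhood of $\overline K$, such that
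\begin{equation}\label{real}
\langle\Xi_{\C}f,f\rangle=\min_{u|_{\partial\Omega}=f}\big\{\|u\|_{\Omega\setminus K}^2+a_K(u)\big\}\qquad\text{for all }f\in H^{1/2}(\partial\Omega).
\end{equation}
\end{theorem}

The choice $a_K=\|\cdot\|_K^2$ gives $\Xi_{\C}=\Xi_0$. Hence every elastic object has a perfect static cloak made of a bounded, uniformly positive, fully symmetric material. The cloak depends on the object. Our media are anisotropic and discontinuous, so there is no conflict with the uniqueness theorems above.

We now describe the proof. We allow a cube of the material $\C_0$ to carry a small fictitious energy on its boundary, which we call a \emph{defect}. The main step replaces a cube with a defect, exactly, by a true medium containing smaller cubes with defects of the same class. These cubes fill at most half of the volume. Since they are again made of $\C_0$, the step can be repeated without increasing the contrast, and the fictitious energy disappears in the limit. There are three difficulties.

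i) \ A defect has infinite rank, and so does the error made by any composite. Infinitely many modes must therefore be carried across the cube with little attenuation. We use tubes that are long in space but are projective images of very short ones (Section 4).

ii) \ The new defects must not be larger than the old one. Cells along the boundary pass the trace to the interior, with constants independent of the number of cells. A composite in the interior then reproduces the old defect up to an arbitrarily small error.

iii) \ This last error has to be removed exactly. We distribute it among finitely many small cubes, which are fed by the long tubes, and we solve for their defects by the contraction principle (Section 5).

The composite in ii) is a version of that of \cite{CS}, proved here in the form we need (Lemma \ref{Lrein}). The counting argument of Lemma \ref{Lwidth} is in the spirit of Colding and Minicozzi \cite{CM} and Li \cite{Li}. The projective invariance of the strain is classical; see \cite{Iz}.

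\section{Quadratic forms and elastic reinforcements}

\subsection{Notation and standard facts}
Spaces are real, unless entire functions are being discussed. A quadratic form and its symmetric bilinear form have the same name, and $(u,v)_U$ is the bilinear form of $\|\cdot\|_U^2$. A linear map or a form is \emph{objective} if it is unchanged when a rigid motion is added to its argument. Cubes have edges parallel to the axes. In Sections 3--5, distances and neighborhoods refer to the maximum norm. We put $\LL_0=\operatorname{div}\C_0e(\cdot)$ and $\TT w=(\C_0e(w))\nu$.

We use Korn's inequality $\inf_{\rho\in\Rig}\|u-\rho\|_{H^1(U)}\le C\|u\|_U$ on bounded Lipschitz domains, and on domains obtained by gluing finitely many of them along faces. For convex sets the scaled constant depends only on the ratio of the diameter to the inradius \cite{KO}. We also use the Rellich--Ne\v cas estimate \cite[Theorem 4.24]{McL}: if $D$ is a bounded Lipschitz domain, $w\in H_0^1(D)$ and $\LL_0w\in L^2(D)$, then
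\begin{equation}\label{rellich}
\|\TT w\|_{L^2(\partial D)}\le C\big(\|w\|_{H^1(D)}+\|\LL_0w\|_{L^2(D)}\big).
\end{equation}

\subsection{Partial minimization}
Let $\HH_0$ be a closed subspace of a Hilbert space $\HH$, and let $A$ be a bounded form on $\HH$ which is coercive on $\HH_0$. For $b\in\HH/\HH_0$ we denote by $\overline A(b)$ the minimum of $A$ over the class $b$.

\begin{lemma}\label{Lfeed}
Let $u_b$ be the minimizer. Let $O$ be a bounded map from $\HH$ to a Hilbert space, with $|Oz|^2\le\theta A(z)$ on $\HH_0$. There is an operator $0\le T\le\theta$ such that, for every symmetric $X$ with $\theta\|X\|\le\frac12$, the form $A_X(u)=A(u)+\langle XOu,Ou\rangle$ satisfies
\[
\overline{A_X}(b)=\overline A(b)+\langle X'Ou_b,Ou_b\rangle,\qquad X'=X(1+TX)^{-1}.
\]
Every symmetric $X'$ with $\theta\|X'\|\le\frac13$ occurs, for $X=(1-X'T)^{-1}X'$.
\end{lemma}

\begin{proof}
Give $\HH_0$ the scalar product $A$. Let $O_0=O|_{\HH_0}$ and $T=O_0O_0^*$. The minimizer $u_b+z$ of $A_X$ satisfies $z=-O_0^*Xy$, where $y=O(u_b+z)$. Thus $(1+TX)y=Ou_b$, and $A(z)+\langle Xy,y\rangle=\langle Xy,Ou_b\rangle$.
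\end{proof}

\subsection{Solutions with small local energy}
Let $Y$ be the disjoint union of finitely many open sets $Y_l\subset\R^3$, with the energy
\begin{equation}\label{layer}
a(v)=\sum_l\mu_l\int_{Y_l}\C_le(v):e(v)\,dy .
\end{equation}
Here the $\mu_l>0$ are arbitrary, and the $\C_l$ are constant media with the ellipticity bounds of $\C_0$. Let $\varrho$ be a function on $Y$ with $|\nabla\varrho|\le1$, and let $r_0<r_1$. Let $\mathcal V$ be a linear space of $H^1$ fields such that $a(v,\chi(\varrho)^2v)=0$ for every bounded Lipschitz function $\chi$ vanishing near $[r_1,\infty)$.

\begin{lemma}\label{Lwidth}
Divide $\{r_0<\varrho<r_1\}$ into $N$ shells of width $\delta=(r_1-r_0)/N$. Suppose that the middle third of each shell is covered, up to a null set and with multiplicity at most $k_0$, by at most $k_0N^2$ convex sets. Suppose that each of these sets lies in that shell and in one $Y_l$, and has diameter at most $\delta$ and inradius at least $\delta/k_0$. Then, on a subspace of $\mathcal V$ of codimension at most $12k_0N^2$,
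\[
a(v;\{\varrho<r_0\})\le e^{-c_0N}a(v;\{\varrho<r_1\}),
\]
where $c_0>0$ depends only on the integer $k_0$ and on $\C_0$.
\end{lemma}

\begin{proof}
Let $a_i$ be the energy in $\{\varrho<r_0+i\delta\}$. Take $\chi$ decreasing from $1$ to $0$ in the middle third of the $i$th shell. Then $a_{i-1}(v)\le C\delta^{-2}\sum\mu_l\int|v|^2$, with the integrals taken over this third. Require $v$ to be $L^2$-orthogonal to $\Rig$ on each of the convex sets. These are at most $n=6k_0N^2$ conditions. Under them Korn's inequality gives $a_{i-1}\le C(a_i-a_{i-1})$, that is, $a_{i-1}\le qa_i$ with $q=C/(C+1)$.

Suppose that $a_0-q^{N/2}a_N$ is positive definite on a subspace of dimension $2n$. On this subspace all eigenvalues of $a_{i-1}$ relative to $a_i$ are at most $1$, and at least $n$ of them are at most $q$. Hence
\[
q^{Nn}<\det(a_0/a_N)=\prod_{i=1}^N\det(a_{i-1}/a_i)\le q^{Nn},
\]
which is impossible. So a maximal positive subspace for $a_0-q^{N/2}a_N$ has dimension less than $2n$. The form is nonpositive on its orthogonal complement.
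\end{proof}

\subsection{Reinforcement}
Let $P$ be a bounded Lipschitz domain. Lower semicontinuous forms $A_n:H^1(P)\to[0,\infty]$ converge to $A$ in the sense of Mosco if two conditions hold. First, $\liminf A_n(u_n)\ge A(u)$ whenever $u_n\rightharpoonup u$. Second, each $u$ has a recovery sequence $u_n\to u$ with $A_n(u_n)\to A(u)$. This convergence is metrizable. It holds for increasing sequences and for sequences converging in norm \cite[Chapter 3]{At}.

\begin{lemma}\label{Lrein}
Let $W\Subset P$ be open and connected. Let $A\ge0$ be a bounded objective form on $H^1(P)$ that depends only on $u|_W$. Then $A$ is a Mosco limit of forms $\int_W\mathbf B_ne(u):e(u)\,dx$ with bounded measurable tensors $\mathbf B_n\ge0$.
\end{lemma}

\begin{proof}
Step 1. Expanding $A^{1/2}u$ in an orthonormal basis, we may assume that $A=\sum_{i\le r}\ell_i^2$, with objective functionals $\ell_i$ depending only on $u|_W$. By the Hahn--Banach theorem, $\ell_i$ is a norm limit of functionals $\int f_i\cdot u$ with $f_i\in C_c^\infty(W)$. Objectivity is restored by subtracting small multiples of six fixed functionals of this type. So we may assume that $\ell_i=\int f_i\cdot u$.

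Step 2. At the center of each cube of a grid of mesh $h$ that meets the supports of these densities, place a ball of radius $h^2$. In $\ell_i$, replace $u$ on each cube by its mean over the ball. By Sobolev's inequality this changes $\ell_i$ by $O(h^{1/2})$ in norm. Restore objectivity as before, and call the result $\ell_{i,h}$. Let $A_h=\sum\ell_{i,h}^2$ on the fields that are rigid on every ball, and $A_h=\infty$ elsewhere. A smooth field can be made constant on each ball at a cost $O(h^{3/2})$ in $H^1$. Hence $A_h\to A$.

Step 3. Each $\ell_{i,h}$ is a linear function of the differences $\rho-\rho_0$, where $\rho$ runs over the rigid motions of the balls and $\rho_0$ is one of them. Fix a ball $W'\subset W$ away from the others. For a line $l$ with unit direction $e_l$, put $\langle l,\rho\rangle=e_l\cdot\rho(y)$, which is independent of $y\in l$. The lines meeting $W'$ span the dual of $\Rig$. We introduce auxiliary rigid motions, and constraints $\langle l,\rho-\rho'\rangle=0$ along such lines, so as to perform two operations. To describe them we subtract $\rho_0$ from every motion.

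Given $\langle l,\rho\rangle$, a number $t$ and a line $l'$ not parallel to $l$, choose a vector $p$ with $e_l\cdot p=1$ and $e_{l'}\cdot p=t$. Five constraints to $\rho_0$, along lines perpendicular to $p$, force a new motion $\rho'$ to be a translation parallel to $p$. A sixth constraint $\langle l,\rho'-\rho\rangle=0$ gives $\langle l',\rho'\rangle=t\langle l,\rho\rangle$. Doing this twice, we reach any line $l'$. Next, if $l_1$ and $l_2$ cross in $W'$, two constraints prescribe $\langle l_1,\rho'\rangle$ and $\langle l_2,\rho'\rangle$ for a new $\rho'$. The bisector then reads a fixed nonzero multiple of their sum.

These constraints are solvable for all motions of the balls. Repeating the two operations, we force $\ell_{i,h}=\langle l_i,\rho_i-\rho_0\rangle$ for one line $l_i$ and one auxiliary motion $\rho_i$. If we penalize the constraints, $A_h$ becomes an increasing limit of forms
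\begin{equation}\label{springs}
\min_{\text{auxiliary motions}}\ \sum_jk_j\langle l_j,\rho_j-\rho_j'\rangle^2,\qquad k_j>0,
\end{equation}
defined on the fields that are rigid on the balls.

Step 4. Choose disjoint segments in $W'$ on the lines $l_j$. Assign the two outer thirds of the $j$th segment to $\rho_j$ and $\rho_j'$. For each motion, join its outer thirds, and its ball if it has one, by a polygonal tree in $W$. In three dimensions these bodies can be kept apart from one another, and the trees can avoid the middle thirds. Thicken the segments and the trees to radius $\epsilon$. Consider the form that is infinite unless $e(u)=0$ on the thickened bodies, and otherwise equals
\[
\sum_j\frac{k_jd_j}{\pi\epsilon^2}\int_{I_j}\big(e_{l_j}\cdot e(u)e_{l_j}\big)^2dx .
\]
Here $I_j$ is the middle cylinder and $d_j$ is its length. This form is an increasing limit of forms of the required type. By Jensen's inequality it dominates \eqref{springs}.

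For recovery it suffices to take $u$ Lipschitz and rigid near the balls. Let $z$ be a Lipschitz field near the graph formed by the segments and the trees. We take it equal to the optimal rigid motion on each body, and to the linear interpolation of the two motions along each $I_j$. The graph has zero capacity, so there are cutoffs $\chi_\epsilon\to0$ in $H^1$, with shrinking supports, that equal $1$ on its thickening. Then $u+\chi_\epsilon(z-u)$ is a recovery sequence for \eqref{springs} as $\epsilon\to0$.
\end{proof}

\section{Defects of cubes and boundary cells}

\subsection{Defects}
Let $Q$ be an open cube and $F$ one of its faces. Consider the finitely many Lipschitz domains $D$ that are formed by coordinate octants with a common apex at a vertex of $F$, and satisfy $Q\subset D$ and $F\subset\partial D$. The half-space is one of them. For a square $\tau\subset F$ with open $r$-neighborhood $\tau_r$, let
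\[
\XX(\tau,r)=\bigoplus_D\big\{w\in H^1(D\cap\tau_r):\ \LL_0w=0,\ \ w=0\text{ on }\partial D\cap\tau_r\big\},
\]
with the energy norm. Let $\TT w$ be the sum of the tractions of the components on $\tau$. Only finitely many configurations, up to similarity, will occur. So \eqref{rellich}, applied after a cutoff, gives
\begin{equation}\label{trac}
\|\TT w\|_{L^2(\tau)}\le Cr^{-1/2}\|w\| .
\end{equation}

Let $m$ be a large multiple of $64$, to be fixed in Section 5. Divide every face of $Q$ into $m^2$ equal squares, called \emph{tiles}, and let $t$ be their side. For $u\in L^2(\partial Q)$ put
\[
|u|_Q=\sup\Big\{\sum_{\text{tiles }\tau}\int_\tau\TT w_\tau\cdot u:\ w_\tau\in\XX(\tau,t),\ \sum\|w_\tau\|^2\le1\Big\}.
\]
A \emph{reading} of $Q$ is a linear map $\Lambda$ from $H^1(Q)$ to a Hilbert space such that
\[
|\Lambda u|\le\min(\|u\|_Q,|u|_Q).
\]
It is objective and depends only on the trace of $u$. A \emph{defect of size $\eta$} is a form $E(u)=\langle X\Lambda u,\Lambda u\rangle$, where $\Lambda$ is a reading and $X$ is symmetric with $\|X\|\le\eta$.

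These notions are invariant under translations and dilations. By taking weighted direct sums of readings, we see that sizes add when defects are added. Likewise $2\langle\Lambda_1u,\Lambda_2u\rangle$ is a defect of size $2$ for any two readings with values in the same space.

\subsection{Boundary cells}
We treat two cases at the same time.

\smallskip
\emph{Case I.} The data $K,a_K,Z,\C_Z$ are those of Theorem \ref{T2}, and $E=0$. The domain $P\supset\overline K$ is Lipschitz, has connected boundary, is made of the cubes of a grid, and is compactly contained in $\Omega$ and in the prescribed neighborhood. To obtain $P$, cover $\overline K$ by finitely many small open boxes whose face coordinates are rational and pairwise distinct, and fill in the cavities. We fix a small $s$ such that $32s$ divides the mesh of the grid and $\dist(K,\partial P)>6s$.

\emph{Case II.} $P$ is the unit cube, regarded as a single grid cube, $K=Z=\emptyset$, and $E$ is a defect of $P$ of size $\eta$. We put $s=1/(\kappa m)$, where $\kappa$ is a large multiple of $4$.
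\smallskip

In both cases let $a_*(u)=\|u\|_{P\setminus K}^2+a_K(u)$ and $P^+=\{x\in P:\dist(x,\partial P)>s/2\}$. In this section and in Section 5, constants $C$ may depend on $\C_0$ and on the data of Case I, \emph{but not on $m$, $\kappa$, $\eta$ or $E$}.

In each grid cube of $P$, place cubes of side $4s$ at the vertices, cubes of side $2s$ along the rest of the edges, and cubes of side $s$ along the rest of the faces. Those whose closures meet $\partial P$ are the \emph{cells} $c$. Their faces lying in $\partial P$, the \emph{outer faces}, tile $\partial P$. The \emph{core} $G=P\setminus\bigcup\overline c$ is connected and has distance at least $s$ from $\partial P$. Because of the three sizes, each cell has a square of side $s$ in common with $\partial G$.

In that square choose a \emph{marker} $\gamma_c$ and a \emph{port}. Choose one more marker in the common boundary of any two cells that share part of a face. Markers and ports are squares of side $s/8$ with vertices on the grid of mesh $s/16$. We take them in $P^+$, at distance at least $s/8$ from one another and from the edges of the grid of mesh $s$.

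Let $\Pi_\gamma u\in\Rig$ be the $L^2(\gamma)$-projection of $u$ on a marker $\gamma$, and let $\Pi_c=\Pi_{\gamma_c}$. Rigid motions attached to $c$ are measured in the norm $s^{-1/2}\|\cdot\|_{L^2(\partial c)}$. We put
\begin{gather*}
\HH=H^1(P)/\Rig,\qquad\HH_0=\{u\in H_0^1(P):\Pi_\gamma u=0\text{ for all markers }\gamma\},\\
[u]=\min\{\|v\|_P:\Pi_cv=\Pi_cu\text{ for all }c\}.
\end{gather*}
Thus $[\,\cdot\,]$ is a Hilbert seminorm of finite rank. For $r=s/4$ and $r=s/8$, let $S_c^ru$ consist of the differences $\Pi_\gamma u-\Pi_cu$, $\gamma\subset\partial c$, together with the functional
\[
(w_F)\longmapsto\sum_F\int_F\TT w_F\cdot(u-\Pi_cu)\quad\text{on }\bigoplus_F\XX(F,r),
\]
where $F$ runs over the outer faces of $c$.

By Lemma \ref{Lwidth} with $\varrho=\dist(\cdot,F)$, the restriction $\XX(F,s/4)\to\XX(F,s/8)$ has singular values at most $Ce^{-3\alpha\sqrt j}$, for some $\alpha=\alpha(\C_0)>0$. Hence $S_c^{s/4}=J_cS_c^{s/8}$, where the singular values of $J_c$ obey a bound of the same form. Let $S_cu\in\ell^2$ be the sequence of coordinates of $S_c^{s/8}u$ along the singular vectors of $J_c$, and let $S=(S_c)$. With
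\[
\omega=\operatorname{diag}\big(e^{-\alpha\sqrt j}\big)_{j\ge1},
\]
acting on every copy of $\ell^2$, we have
\begin{equation}\label{S4}
|S_c^{s/4}u|\le C|\omega^3S_cu| .
\end{equation}
The quantities $[u]$, $Su$ and $E(u)$ depend only on the class $b\in\HH/\HH_0$ of $u$. We set
\[
\|b\|_p^2=[b]^2+|\omega^pSb|^2,\qquad p=2,3 .
\]
For fixed cells, $\|\cdot\|_3$ is compact with respect to $\|\cdot\|_2$. Since $\partial P$ is connected, any two cells are joined by a chain of cells with common markers. Therefore
\begin{equation}\label{conn}
\|b\|_2\le C'|\omega^2Sb|,
\end{equation}
with a constant $C'$ that does depend on the cells.

\begin{lemma}\label{Lcell}
Let $u_*(b)$ be the minimizer of $a_*$ in the class $b$.
\begin{enumerate}
\item[(i)] $S_c/C$ is a reading of $c$.
\item[(ii)] $[u]\le C\|u\|_G$ for $u\in H^1(G)$.
\item[(iii)] $|E(b)|\le C\eta\big([b]^2+\delta(\kappa)^2|\omega^3Sb|^2\big)$, where $\delta(\kappa)\to0$ as $\kappa\to\infty$, independently of $m$.
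\item[(iv)] $\|u_*(b)\|_{P^+}\le C\|b\|_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The bound by $\|u\|_c$ follows from \eqref{trac} and $\|u-\Pi_cu\|^2_{L^2(\partial c)}\le Cs\|u\|_c^2$. An element of $\XX(F,s/8)$ restricts to the spaces $\XX(\tau,t)$ of the tiles $\tau\subset F$, with bounded overlap. A marker is a union of tiles, and on each of them a rigid motion is the traction of a polynomial solution that vanishes on the plane of the tile. This gives $|\Pi_\gamma u|\le C|u|_c$. Together these facts yield $|S_cu|\le C|u|_c$.

(ii) In Case I this is Korn's inequality on the fixed domain $G$. In Case II, extend the restriction of $u$ to the cube $G'=\{\dist(x,\partial P)>5s\}$ to a field $v$ with $\|v\|_P\le C\|u\|_{G'}$. Each $\gamma_c$ is joined to $G'$ by a chain of boundedly many cubes of side $s$ in $G$. Korn's inequality on these chains gives $\sum|\Pi_c(u-v)|^2\le C\|u-v\|_G^2$. Now add to $v$ the motions $\Pi_c(u-v)$, cut off near $\gamma_c$.

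(iii) Only Case II needs proof. Write $E=\langle X\Lambda\cdot,\Lambda\cdot\rangle$. The reading $\Lambda$ extends to $L^2(\partial P)$ with $|\Lambda u|\le|u|_P$. Let $\bar u=\Pi_cu$ on the outer faces of each cell $c$.

Each outer face $F$ lies in one tile $\tau$ of $P$, whose side is $\kappa s$. In the $s/4$-neighborhood of $F$, every domain $D$ used for $P$ coincides with one used for $c$. So $w\in\XX(\tau,\kappa s)$ defines elements $w_F\in\XX(F,s/4)$ with the same traction. The sum $\sum_{F\subset\tau}\|w_F\|^2$ is at most $C$ times the energy of $w$ in $\tau_{s/4}$. By the inequalities of Caccioppoli and Korn, the restriction from $\tau_{\kappa s}$ to $\tau_{\kappa s/2}$ is compact, and the relative volume of $\tau_{s/4}$ tends to zero with $1/\kappa$. The sum is therefore at most $\delta(\kappa)^2\|w\|^2$, where $\delta(\kappa)\to0$. By \eqref{S4},
\[
|\Lambda(u-\bar u)|\le C\delta(\kappa)|\omega^3Su| .
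\]
With (i) this also gives $|\Lambda\bar u|\le C\|u\|_P$. As $\bar u$ depends only on the $\Pi_cu$, we conclude that $|\Lambda\bar u|\le C[u]$.

(iv) Let $u=u_*(b)$. Let $w\in\HH_0$ be such that the functional $\ell(v)=(u,v)_{P^+}-a_*(w,v)$ vanishes on $\HH_0$. Then
\[
\|w\|_P\le C\|u\|_{P^+},\qquad\ell(u)=\|u\|_{P^+}^2,
\]
and $\LL_0w=0$ outside $\overline{P^+}$. Let $v_0$ attain the minimum $[u]$, and put $v=u-v_0$. Then $\Pi_cv=0$, and $\sum|S_c^{s/4}v|^2\le C\|b\|_3^2$ by (i) and \eqref{S4}.

Modulo $\HH_0$ we have $v=v'+v''$. Here $v'$ has the trace of $v$ and vanishes on $P^+$, and $v''$ is the sum of the motions $\Pi_\gamma v$ cut off near the markers. Thus $\|v_0\|_P+\|v''\|_P\le C\|b\|_3$. By Green's formula $\ell(v')=-\int_{\partial P}\TT w\cdot v$. Since $w$ restricts to the spaces $\XX(F,s/4)$, this is at most $C\|w\|_P\|b\|_3$. Hence $\ell(u)\le C\|u\|_{P^+}\|b\|_3$.
\end{proof}

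\section{Transmission along elastic tubes}

\subsection{Tubes}
Let $\Phi$ be a projective map with affine denominator $q>0$, and let $v=q^2D\Phi^t\,(u\circ\Phi)$. Then
\begin{equation}\label{proj}
e(v)=q^2D\Phi^t\,(e(u)\circ\Phi)\,D\Phi .
\end{equation}
Indeed, along a line $y+t\xi$ the vector $q^2D\Phi\,\xi$ is constant, so differentiating $\xi\cdot v$ in $t$ gives \eqref{proj}. Consequently an elastic energy for $v$ is an elastic energy for $u$, with a fully symmetric tensor.

Let $M$ be a large integer and $\Sigma=(-30M,30M)^2$. A \emph{tube} is an open set $U$, carrying a medium, which is cut by plane sections into consecutive pieces
\[
U_l=\Phi_l(Y_l),\qquad Y_l=\{y'\in\Sigma,\ h_l^-(y')<y_3<h_l^+(y')\},\qquad0\le l\le p+1 .
\]
The $h_l^\pm$ are affine, and consecutive charts give the same coordinate $y'$ on their common section. At the ends, $Y_0=\Sigma\times(-30M,0)$ and $Y_{p+1}=\Sigma\times(0,30M)$, the charts are similarities, and the medium is $\C_0$. The box $U_0$ lies in a cell $c$. Its section $y_3=0$ lies in a face of $c$, and the unit lattice squares of $\Sigma$ are mapped onto tiles. We use two kinds of tubes.

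In a \emph{short tube}, $p=0$ and $U_1$ is the mirror image of $U_0$. All short tubes are similar, apart from their finitely many orientations.

In a \emph{long tube}, $U_{p+1}$ lies in a second cube $\beta$ in the same way as $U_0$ lies in $c$. The pieces $U_1$ and $U_p$ are frusta of square pyramids. They join the two end boxes to a thin pipe of square cross-section. The pipe follows a polygonal path parallel to the axes, and is cut into prisms by the bisecting planes at its corners. For a prism we take $\Phi_l$ affine. For a frustum we take $h_l^\pm$ constant and $\Phi_l$ projective, with $q$ depending only on $y_3$. By compressing the variable $y_3$ we arrange that $|\nabla h_l^\pm|\le1$ and
\begin{equation}\label{short}
\sum_{l=1}^p\ \sup\big\{|h_l^+(z)-h_l^-(z)|:z\in\mathbb C^2,\ |z|\le60M\big\}\le1 .
\end{equation}
Using \eqref{proj}, we give $U_1,\dots,U_p$ the medium whose energy is $\mu_l\int_{Y_l}\C_0e(v):e(v)$. We take $\mu_l$ so small that this medium is at most $\C_0$.

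In both cases the energy $a$ of the tube has the form \eqref{layer}. Across a section, the continuity of $u$ reads $v^+=\mathsf M(y')v^-$. The matrices $\mathsf M$ and $\mathsf M^{-1}$ are polynomial, because on the ends of a frustum $D\Phi_l$ is block triangular, with constant diagonal blocks and affine remaining entries.

The \emph{window} is the square $|y'|\le21M$ in the first section. Let $\varrho=-\max(|y'|,|y_3|)$ in the end boxes and $\varrho=-|y'|$ in the other pieces. We write $|u|_\sharp^2$ for the energy of $u$ in the peripheral part $U^\sharp=\{\varrho<-20M\}$.

\subsection{Signals}
The next lemma gives infinitely many forces on the window whose fields hardly leave the tube and can be read at its far end.

\begin{lemma}\label{Ltube}
There is $M=M(\C_0)$ with the following property. For every tube there are pairs $\eps\le1\le\Gamma$, with $\eps\Gamma^4$ arbitrarily small, for which there exist an $a$-isometry $\varphi:\ell^2\to H_0^1(U)$ and a bounded map $\ff:H^1(U)\to\ell^2$ such that:
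\begin{enumerate}
\item[(a)] $\ff u$ depends only on the trace of $u$ on the window, and $\omega\ff/\Gamma$ is a reading of $c$.
\item[(b)] $\langle\sigma,\ff u\rangle=a(\varphi\sigma,u)+\langle\sigma,\rr u\rangle$, where $\rr=0$ on $H_0^1(U)$ and
\[
|\omega^{-1}\rr u|\le\eps|u|_\sharp,\qquad|\varphi\sigma|_\sharp\le\eps|\omega\sigma| .
\]
\item[(c)] For a long tube there is a sequence $\bg$ of functionals, supported in $\beta$ at distance at least two tiles from $\partial\beta$, with $|\omega\bg u|\le\Gamma\|u\|_\beta$. It satisfies $|\bg u-\ff u|\le\eps|u|_\sharp$ whenever $a(u,z)=0$ for all $z\in H_0^1(U)$ that vanish on the window.
\end{enumerate}
The pairs depend on the tube only up to dilation and translation, and not on $m$. They can be taken the same for finitely many tubes.
\end{lemma}

\begin{proof}
We dilate so that the tiles of $c$ have side $1$. In this proof $C$ may depend on the tube and on $M$. The constants $L,C_1,c_1$ depend only on $\C_0$.

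Step 1. For a large integer $n$ put $k=n/M$ and
\[
\theta(x)=\frac{\sin\pi x}{\pi x}\Big(\frac{\sin(x/n)}{x/n}\Big)^n,\qquad
\tilde f(y')=\sum_{i\in\mathbb Z^2,\ |i|\le n}\xi_i\,\theta(ky_1-i_1)\theta(ky_2-i_2),\quad\xi_i\in\R^3 .
\]
These entire functions form a space of dimension at least $12n^2$. Let $|\xi|$ be the Euclidean norm of the coefficients. From $|\theta(x)|\le e^{5|\operatorname{Im}x|}\min\{1,(n/|x|)^n\}$ we get
\begin{equation}\label{entire}
|\tilde f(z)|\le Cn|\xi|e^{10k|\operatorname{Im}z|},\quad\text{with an extra factor }8^{-n}\text{ if }|\operatorname{Re}z|\ge9M .
\end{equation}
Let $f(u)$ be the integral of $\tilde f\cdot u$ over the window. Let $\varphi_f\in H_0^1(U)$ solve $a(\varphi_f,\cdot)=f$ on $H_0^1(U)$.

Since $\tilde f(i/k)=\xi_i$, the Plancherel--P\'olya inequality gives $|\xi|\le Ck\|\tilde f\|_{L^2(\R^2)}$. For large $n$, the decay of $\theta$ then shows that at least half of the mass of $|\tilde f|^2$ lies in the window. Test the equation with a cut-off extension of $\tilde f$ and use Bernstein's inequality. We obtain
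\begin{equation}\label{coef}
|\xi|\le Cn^2a(\varphi_f)^{1/2}.
\end{equation}

Step 2. Let $f'$ be the part of $f$ carried by $|y'|\le10M$. Apply Lemma \ref{Lwidth} to the fields $\varphi_{f'}$, with $r_0=-20M$ and $r_1=-12M$. For large $N$, a shell needs $O(N^2)$ convex sets in the end boxes and, by \eqref{short}, $O(N(N+p))$ in the other pieces. Thus $k_0$ is an absolute constant once $N$ is large. Take for $N$ the integer part of a small absolute multiple of $n$. The remainder $f-f'$ is estimated by \eqref{entire} and \eqref{coef}. It follows that, after at most $n^2$ linear conditions on $\xi$,
\begin{equation}\label{leak}
|\varphi_f|_\sharp\le Ce^{-c_1n}a(\varphi_f)^{1/2},\qquad0<c_1\le1 .
\end{equation}
Six more conditions make $f$ objective. Put $r=f-a(\varphi_f,\cdot)$. Let $\chi$ be a Lipschitz cutoff, compactly supported in $U$ and equal to $1$ outside $U^\sharp$. Then $r(u)=-a(\varphi_f,(1-\chi)u)$. As $r$ is objective, Korn's inequality on $U^\sharp$ gives
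\begin{equation}\label{res}
|r(u)|\le C|\varphi_f|_\sharp|u|_\sharp .
\end{equation}

Step 3. Consider the constant coefficient system of a piece $Y_l$, with entire Cauchy data on $y_3=h_l^-(y')$. Its solution $v$ is entire. For every $\epsilon>0$, the value of $|v|+|\nabla v|$ at a real or complex point $y$ is at most $C_\epsilon$ times the supremum of the data over
\[
|z-y'|\le L|y_3-h_l^-(y')|+\epsilon .
\]
To see this, flatten the plane and write the system for $V=\nabla v$ as $\partial_3V=(A_1\partial_1+A_2\partial_2)V$. Then apply Cauchy's inequalities to the exponential series.

In particular, the solution with zero trace and traction $\tilde f$ on the plane of the window belongs to $\XX(\tau,1)$ for each tile $\tau$ of the window. By \eqref{entire}, its norm is at most $Cn|\xi|e^{10(L+1)k}$. Also $|f(u)|\le Cn|\xi|\,\|u\|_{U_0}$, since $f$ is objective. If $a(\varphi_f)=1$, we therefore have
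\begin{equation}\label{fnorm}
|f(u)|\le Ce^{C_1n/M}\min(\|u\|_c,|u|_c).
\end{equation}

Step 4. Let the tube be long. Define $\tilde\psi=0$ in $Y_0$. In $Y_1$ let $\tilde\psi$ be the solution with zero displacement and traction jump $\tilde f$ on the first section. Continue it through the remaining pieces so that the physical displacement and traction are continuous. The transmission conditions multiply the Cauchy data by polynomial matrices, so the data stay entire. Assume $M\ge4L+1$. By Step 3, \eqref{short} and \eqref{entire}, up to $y_3=3$ in the last box we have
\[
|\tilde\psi|+|\nabla\tilde\psi|\le Cn|\xi|e^{10(4L+1)k},\quad\text{with an extra factor }8^{-n}\text{ if }|y'|\ge10M .
\]
Let $\chi_1(y')$ be a smooth cutoff equal to $1$ for $|y'|\le21M$ and to $0$ for $|y'|\ge22M$. Let $\chi_2=1$, except in the last box, where it falls smoothly from $1$ to $0$ on $2\le y_3\le3$. Then $\psi=\chi_1\chi_2\tilde\psi$ defines an element of $H_0^1(U)$ that vanishes on the window. Integration by parts in each piece gives
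\begin{equation}\label{holm}
a(\psi,u)=f(u)-g(u)+r'(u).
\end{equation}
Here $g$ comes from the derivatives of $\chi_2$ alone. The functional $r'$ collects the terms containing a derivative of $\chi_1$, and the integral of $\chi_1\tilde f\cdot u$ outside the window. It is carried by $|y'|\ge21M$.

Six more conditions make $g$, and hence $r'$, objective. If $a(\varphi_f)=1$ and $M\ge C_1$, where $C_1$ is enlarged if necessary, then
\begin{equation}\label{gnorm}
|g(u)|\le Ce^{C_1n/M}\|u\|_\beta,\qquad|r'(u)|\le Ce^{-n}|u|_\sharp .
\end{equation}

Step 5. Put $B_1=\max(1,2\alpha/c_1)$, and require in addition that $M\ge2C_1B_1/\alpha$ and $M\ge5C_1/c_1$. Let $n_0$ be large. For $j=1,2,\dots$ use the construction with $n=n_0+\lceil B_1\sqrt j\,\rceil$. Choose $f_j$ satisfying the conditions above, with $\varphi_j=\varphi_{f_j}$ of unit energy and $a$-orthogonal to $\varphi_1,\dots,\varphi_{j-1}$. This is possible, since there are at most $n^2+12+j<12n^2$ conditions.

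Let $\varphi\sigma=\sum\sigma_j\varphi_j$, $\ff=(f_j)$, $\bg=(g_j)$ and $\rr=(r_j)$. Summing the squares of \eqref{leak}--\eqref{fnorm} and \eqref{gnorm} with the weights $\omega^{\pm1}$, and using \eqref{holm}, we obtain (a)--(c) with
\[
\Gamma=Ce^{C_1n_0/M},\qquad\eps=Ce^{-c_1n_0}.
\]
Finally $\eps\Gamma^4\to0$ as $n_0\to\infty$.
\end{proof}

From now on $M$ is fixed. For a finite family of disjoint tubes we use the same letters $a,\varphi,\ff,\bg,\rr$ for the direct sums.

\begin{lemma}\label{Llink}
Suppose that $H_0^1(U)\subset\HH_0$ for every tube of the family. Let $A$ be a bounded form on $\HH$, coercive on $\HH_0$. Assume that $A\ge a$ on $\HH_0$, and that $A(z,\cdot)=a(z,\cdot)$ for $z\in H_0^1(U)$. Let $u_b$ be its minimizer, let $\sigma$ be a bounded linear function of $b$, and put
\[
A'(u)=A(u)+2\langle\sigma,\ff u\rangle+|\sigma|^2,\qquad\vartheta=|\omega\sigma|+a(u_b)^{1/2}.
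\]
Then the minimizer $u_b'$ of $A'$ satisfies
\[
|\overline{A'}(b)-\overline A(b)|\le\eps\vartheta^2,\qquad|\ff u_b'+\sigma|\le\eps\vartheta .
\]
For long tubes we also have $|\bg u_b'+\sigma|\le3\eps\vartheta$.
\end{lemma}

\begin{proof}
Substitute $u=v-\varphi\sigma$. Since $\ff\varphi\sigma=\sigma$, we get $A'(u)=A(v)+2\langle\sigma,\rr v\rangle$. The minimizer is $v=u_b+z$ with $A(z)^{1/2}\le\eps|\omega\sigma|$, and the minimum is $\overline A(b)+2\langle\sigma,\rr u_b\rangle-A(z)$. This gives the first bound, and also $|v|_\sharp\le\vartheta$.

As $\rr$ vanishes on $H_0^1(U)$, the field $v$ is $a$-orthogonal to that space. Hence $\ff u_b'=-\sigma+\rr v$, which gives the second bound. Finally, $u_b'$ satisfies the hypothesis of Lemma \ref{Ltube}(c), and $|u_b'|_\sharp\le2\vartheta$.
\end{proof}

\section{Exact replacement of a defect by defects of smaller cubes}

\begin{proposition}\label{P}
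There are $\eta\in(0,\frac12)$, $m$, $\kappa$ and $B$ such that the following holds in Case I, and in Case II for every defect $E$ of size $\eta$. There exist a medium $B^{-1}\le\C\le B$ in $P$, finitely many disjoint open cubes $Q_i\subset P\setminus Z$, and defects $E_i$ of $Q_i$ of size $\eta$, such that:
\begin{enumerate}
\item[(a)] $\C=\C_Z$ on $Z$, and $\C=\C_0$ on every $Q_i$;
\item[(b)] $a_{\C}+\sum E_i$ and $a_*+E$ have the same minimum for every prescribed trace on $\partial P$;
\item[(c)] in Case II, $\sum|Q_i|\le\frac12$.
\end{enumerate}
\end{proposition}

\begin{proof}
We shall make the minima agree in every class $b\in\HH/\HH_0$, which implies (b).

\smallskip
Step 1. \emph{Parameters and geometry.} The number $\eta$ is taken small in terms of the constants $C$ only. Each cell will carry a short tube, with the \emph{link}
\begin{equation}\label{link1}
2\zeta\langle\omega^3S_cu,\ff u\rangle+\zeta^2|\omega^3S_cu|^2 .
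\end{equation}
By Lemmas \ref{Lcell}(i) and \ref{Ltube}(a), this is a defect of $c$ of size $\eta/2$ if $\zeta=\eta/(C\Gamma)$. Fix the pair $(\eps,\Gamma)$ for the short tubes so that $\eps\le\eta\zeta^2$. Then fix $\kappa$ so that $\delta(\kappa)\le\zeta$.

For large $m$ there are at most $6\kappa^2m^2$ cells in either case. Put $d=10^7\kappa^2M^2$, and divide the cells into $d$ groups of nearly equal size, some of which may be empty. For each pair of distinct groups we shall have a small cube $\beta\subset G$, called a \emph{processor}. It is joined by one long tube to each cell of its two groups. Thus a cell carries one short tube and $d-1$ long ones. We attach them in its port, with centers at least $300M$ tiles apart. When $m$ is large there is room for this. By the choice of $d$, there is also room for all the tubes of a processor on one of its faces.

On the first section of each long tube, place a closed cube in $\overline G$ whose side is $120M$ tiles and whose base is concentric with that section. It will contain the first frustum. Let $V_0$ be the union of these cubes, and let $G_0=G\setminus V_0$. The field $u_*$ solves $\LL_0u_*=0$ in the $s/16$-neighborhood of each port. Interior estimates and Lemma \ref{Lcell}(iv) give
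\[
\|u_*\|_{V_0}^2\le Cd\,m^{-3}\|b\|_3^2 .
\]
We now fix $m$ so large that this is at most $\eta\zeta^2\|b\|_3^2$.

The sets $G_0$ and $\R^3\setminus\overline K$ are open and connected, and they cover $\R^3$. So $G_0\setminus\overline K$ is connected. Choose in it disjoint small closed cubes, away from the short tubes, each containing a processor and its frusta. Then choose disjoint paths for the pipes, leaving $V_0$ through the top faces and avoiding $\overline K$ and the short tubes. This is possible because finitely many arcs do not disconnect a domain in $\R^3$.

Let $V_1$ be the union of these small cubes and the closed pipes. If the cubes, and then the width of the pipes, are small enough, then
\[
W=G_0\setminus(\overline K\cup V_1)
\]
is connected. By interior estimates we may also arrange that
\begin{equation}\label{thin}
\|u_*(b)\|_{V_0\cup V_1}^2\le2\eta\zeta^2\|b\|_3^2 .
\end{equation}
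The cubes $Q_i$ will be the cells and the processors, so (c) holds.

On $P\setminus W$ define $\C$ as follows. It is the medium of Section 4 in the long tubes, $\C_Z$ on $Z$, $\mu\C_0$ on $K\setminus Z$ with a small $\mu>0$, and $\C_0$ elsewhere. On $W$ we use, for the moment, the nonlocal energy
\[
\Theta_0(u)=\min\big\{\|v\|_{G_0\setminus K}^2+a_K(v):\ v\in H^1(G_0),\ v=u\text{ on }W\big\}\ge\|u\|_W^2 .
\]
Put $A_1(u)=a_{\C}(u;P\setminus W)+\Theta_0(u)$, and let $u_1(b)$ be its minimizer. We claim that
\begin{equation}\label{vis}
|\overline{A_1}(b)-\overline{a_*}(b)|\le C\eta\zeta^2\|b\|_3^2,\qquad\sum_{\text{short tubes}}\|u_1(b)\|_U^2\le C\|b\|_3^2 .
\end{equation}

For the lower bound, let $u\in b$. Let $v$ be the minimizer in $\Theta_0(u)$, extended by $u$ to $P\setminus V_0$. Extend $z=v-u_*$ into each cube of $V_0$ from the doubled cube. Then $z\in\HH_0$ and $\|z\|_{V_0}^2\le Ca_*(z;P\setminus V_0)$. Since $a_*(u_*,z)=0$,
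\begin{align*}
A_1(u)\ge a_*(v;P\setminus V_0)&=\overline{a_*}(b)-\|u_*\|_{V_0}^2-2(u_*,z)_{V_0}+a_*(z;P\setminus V_0)\\
&\ge\overline{a_*}(b)-C\|u_*\|_{V_0}^2 .
\end{align*}
For the upper bound, modify $u_*$ inside $K$ to a field $\tilde u$ that is rigid near $Z$ and satisfies $\|\tilde u\|_K\le C\|u_*\|_K$. Then
\[
A_1(\tilde u)\le\overline{a_*}(b)+\|u_*\|_{V_0\cup V_1}^2+C\mu\|u_*\|_K^2 .
\]
We take $\mu=\eta\zeta^2$. The first part of \eqref{vis} now follows from \eqref{thin} and Lemma \ref{Lcell}(iv). The second follows from $A_1(\tilde u-u_1)=A_1(\tilde u)-\overline{A_1}(b)$, since $\tilde u=u_*$ on the short tubes.

\smallskip
Step 2. \emph{An exact nonlocal energy in $W$.} Let $A_1'$ be the sum of $A_1$ and the links \eqref{link1}, with minimizer $u_1'$. Put
\[
\langle b\rangle^2=[b]^2+\zeta^2|\omega^3Sb|^2\ \ge\ \zeta^2\|b\|_3^2 .
\]
Apply Lemma \ref{Llink} to the short tubes, with $\sigma=\zeta\omega^3Sb$. By \eqref{vis} we have $\vartheta\le C\|b\|_3$. Using also Lemma \ref{Lcell}(iii), we get
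\begin{equation}\label{obs}
|\overline{a_*}(b)+E(b)-\overline{A_1'}(b)|\le C\eta\langle b\rangle^2,\qquad|\ff u_1'+\zeta\omega^3Sb|\le C\eta\langle b\rangle .
\end{equation}
Let $Ou=((\Pi_cu)_c,\ff u)$, where the first component is taken modulo $\Rig$ and has the norm $[u]$. For small $\eta$, \eqref{obs} gives $|Ou_1'(b)|\ge\frac12\langle b\rangle$. Hence
\[
\overline{a_*}(b)+E(b)-\overline{A_1'}(b)=\langle X'Ou_1'(b),Ou_1'(b)\rangle
\]
for a symmetric operator $X'$ with $\|X'\|\le C\eta$.

The map $O$ depends only on $u|_W$, and
\begin{equation}\label{OW}
|Ou|^2\le C\,\Theta_0(u).
\end{equation}
For the first component, extend the minimizer in $\Theta_0(u)$ from $G_0$ to $G$, cube by cube, and use Lemma \ref{Lcell}(ii). For the second, extend $u$ from the half of each short tube that lies in $W$ to the whole tube, and use Lemma \ref{Ltube}(b).

On $\HH_0$ we have $A_1'=A_1\ge\Theta_0$. So for small $\eta$, Lemma \ref{Lfeed} provides $X$, with $\|X\|\le C\eta$, such that
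\[
\Theta=\Theta_0+\langle XO\cdot,O\cdot\rangle\ge\tfrac12\|\cdot\|_W^2
\]
has the following property. If $A^{\rm out}$ is the sum of $a_{\C}(\cdot\,;P\setminus W)$ and the links, then $A_2=A^{\rm out}+\Theta$ satisfies
\begin{equation}\label{ideal}
\overline{A_2}=\overline{a_*}+E .
\end{equation}

From now on, constants $C'$ may depend on all the choices of Step 1, but not on $E$ or on later choices. Let $u_2$ be the minimizer of $A_2$. The difference $z=u_2-u_*\in\HH_0$ solves $A_2(z,\cdot)=(a_*-A_2)(u_*,\cdot)$ on $\HH_0$. The right side involves only $u_*|_{P^+}$ and $\omega^3Sb$. Therefore
\begin{equation}\label{u2}
\|u_2(b)\|_{P^+}\le C'\|b\|_3 .
\end{equation}

\smallskip
Step 3. \emph{A true medium in $W$.} We claim that for each $\eps'>0$ there is a \emph{finite} family of media $\C\ge\frac12\C_0$ on $W$ with the following property. For every $E$, one of them makes $A_3=A^{\rm out}+a_{\C}(\cdot\,;W)$ and its minimizer $u_3$ satisfy
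\begin{equation}\label{approx}
|\overline{A_3}(b)-\overline{a_*}(b)-E(b)|\le\eps'\|b\|_2^2,\qquad\|u_3(b)\|_{P^+}\le C'\|b\|_2 .
\end{equation}
The forms $E$ are uniformly bounded with respect to $\|\cdot\|_3^2$. They are therefore totally bounded with respect to $\|\cdot\|_2^2$, and it suffices to treat a single $E$.

Apply Lemma \ref{Lrein} to $\Theta-\frac12\|\cdot\|_W^2$, and let $\Theta_n$ be the energy of the medium $\frac12\C_0+\mathbf B_n$ on $W$. Recovery sequences can be chosen with $u_n-u\in\HH_0$. Indeed, a cutoff outside $\overline W$ restores the trace. The finitely many marker values are then restored by adding small multiples of recovery sequences of fixed elements of $H_0^1(P)$.

For $u\in H^1(P)$, let $q_n(u)$ be the minimum over $z\in\HH_0$ of
\[
A^{\rm out}(z)+\Theta_n(u+z)-\Theta(u)-2\Theta(u,z),
\]
and let $z_n(u)$ be the minimizer. The recovery sequence gives $\limsup q_n(u)\le0$, so $z_n(u)$ is bounded. If $z$ is a weak limit along a subsequence, the lower limit of $q_n(u)$ along it is at least $A^{\rm out}(z)+\Theta(z)$. Hence $z=0$ and $q_n(u)\to0$. Applying the lower bound to the $\mathbf B_n$ part alone, we find that $A^{\rm out}(z_n)+\frac12\|z_n\|_W^2\to0$. Thus $z_n(u)\to0$ strongly.

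The forms $q_n$ and the linear maps $z_n$ are bounded and objective, and depend only on $u|_W$. By the Banach--Steinhaus theorem they tend to zero uniformly on precompact subsets of $H^1(P^+)/\Rig$. By \eqref{u2}, the set $\{u_2(b):\|b\|_2\le1\}$ is such a subset. The form $A^{\rm out}+\Theta_n$ has minimum $\overline{A_2}(b)+q_n(u_2)$ and minimizer $u_2+z_n(u_2)$. With \eqref{ideal}, this proves the claim.

\smallskip
Step 4. \emph{Removal of the error.} Now let $\eps,\Gamma,\ff,\bg$ refer to the long tubes, and use \eqref{approx} with $\eps'=\eps$. For each long tube, add to its cell the link
\[
2\zeta'\langle\omega S_cu,\ff u\rangle+\zeta'^2|\omega S_cu|^2,\qquad\zeta'=1/(C'\Gamma).
\]
We choose the constant so that these $d-1$ links have total size $\eta/2$. Each cell then carries a defect of size $\eta$. Call the resulting form $A_4$, with minimizer $u_4$.

Put $x=\omega^2Sb$, and let $\mathcal S$ be the closure of the set of all such $x$. By \eqref{conn}, \eqref{approx} and Lemma \ref{Llink}, in which $\vartheta\le C'|x|$,
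\[
\overline{a_*}(b)+E(b)-\overline{A_4}(b)=\langle Dx,x\rangle,\qquad\|D\|\le C'\eps,
\]
with $D$ symmetric on $\mathcal S$. Let $O=-\zeta'^{-1}\omega\bg$, and let $O_\beta$ be its part belonging to the processor $\beta$. Let $\iota x$ be the family that assigns to each long tube the component $x_c$ of its cell. Lemmas \ref{Ltube}(c) and \ref{Llink} give
\[
|O_\beta u|\le C'\Gamma^2\|u\|_\beta,\qquad Ou_4(b)=(\iota+\Delta)x,\quad\|\Delta\|\le C'\eps\Gamma .
\]

Let $Y$ be a symmetric operator on $\mathcal S$. Extend it by zero, and write it in blocks $Y_{ij}$ according to the groups. To the processor of the pair $\{i,j\}$ assign
\[
X_\beta=\begin{pmatrix}Y_{ii}/(d-1)&Y_{ij}\\Y_{ji}&Y_{jj}/(d-1)\end{pmatrix}.
\]
Then $X=\bigoplus X_\beta$ satisfies $\langle X\iota x,\iota x\rangle=\langle Yx,x\rangle$ and $\|X\|\le C'\|Y\|$. By Lemma \ref{Lfeed}, with $\theta=C'\Gamma^4$, adding $\sum_\beta\langle X_\beta O_\beta u,O_\beta u\rangle$ to $A_4$ increases $\overline{A_4}$ by the form on $\mathcal S$ of the operator
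\[
(\iota+\Delta)^*X(1+TX)^{-1}(\iota+\Delta)=Y+\mathcal N(Y).
\]
Here $\mathcal N(0)=0$. On the ball $\|Y\|\le2\|D\|$, the map $\mathcal N$ has Lipschitz constant at most $C'\eps\Gamma^4$, provided this number is small. The contraction principle then gives a solution of $Y+\mathcal N(Y)=D$. The new minimum is exactly $\overline{a_*}+E$.

It remains to turn the added terms into defects. The space $H_0^1(\beta)$ lies in $\HH_0$ and is not seen by the links. Apply Lemma \ref{Lfeed} inside $\beta$. Without changing any minimum, we may replace the added term by
\[
\langle X_\beta'O_\beta\hat u,O_\beta\hat u\rangle,\qquad\|X'_\beta\|\le2\|X_\beta\|,
\]
where $\hat u$ solves $\LL_0\hat u=0$ in $\beta$ and has the trace of $u$. For a unit vector $\sigma$, let $w\in H_0^1(\beta)$ solve $(w,\cdot)_\beta=\langle\sigma,O_\beta\cdot\rangle$ on $H^1_0(\beta)$. Then $\|w\|_\beta\le C'\Gamma^2$, and $\LL_0w=0$ within two tiles of $\partial\beta$. Green's formula gives
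\[
\langle\sigma,O_\beta\hat u\rangle=-\int_{\partial\beta}\TT w\cdot u .
\]
So $u\mapsto O_\beta\hat u/(C'\Gamma^2)$ is a reading of $\beta$, and we have a defect of size $C'\eps\Gamma^4$.

The constants $C'$ do not depend on $E$, on the pair $(\eps,\Gamma)$, or on the medium selected in Step 3. We can therefore fix one pair for all $E$, with $\eps\Gamma^4$ small enough for the contraction and with $C'\eps\Gamma^4\le\eta$. Step 3 then supplies finitely many media. Let $B$ be a common bound for them, in both cases.
\end{proof}

\section{Realization of inclusions and characterization of the range}

\begin{proof}[Proof of Theorem \ref{T2}]
Apply Proposition \ref{P} in Case I, and extend the medium by $\C_0$ outside $P$. Then apply Case II, after rescaling, to each of the cubes obtained, and continue in the same way. At the $k$th stage we have a medium $\C_k$, a finite union $Z_k$ of disjoint cubes $Q$, and a form
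\[
A_k=a_{\C_k}+\sum_QE_Q\quad\text{on }H^1(\Omega),\qquad|E_Q(u)|\le\tfrac12\|u\|_Q^2 .
\]
The sets $Z_k$ decrease, and $|Z_k|\to0$. We have $\C_k=\C_0$ on $Z_k$ and $\C_{k+1}=\C_k$ outside $Z_k$. All the $\C_k$ have common ellipticity bounds.

Each replacement preserves the minimum in its cube for every trace on the boundary of that cube. So for every $f$, the minimum of $A_k$ over the fields with trace $f$ equals the right side of \eqref{real}. Call this number $I(f)$.

Let $\C$ be the almost everywhere limit of $\C_k$. It is a medium, and it has the required values on $Z$ and outside $P$. Since $A_k(u)\to a_{\C}(u)$ for every $u$, we get $I(f)\le\langle\Xi_{\C}f,f\rangle$.

The minimizers $u_k$ of $A_k$ are bounded in $H^1(\Omega)$. Let $u$ be a weak limit of a subsequence. For $k\ge j$ we have $I(f)=A_k(u_k)\ge a_{\C}(u_k;\Omega\setminus Z_j)$. Letting first $k$ and then $j$ tend to infinity gives $I(f)\ge a_{\C}(u)\ge\langle\Xi_{\C}f,f\rangle$.
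\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Necessity.} Condition (a) is clear. Suppose that $\C=\C_0$ outside a smooth domain $K\Subset\Omega$, and let $\hat u$ be the solution of $\LL_0\hat u=0$ with trace $f$. With $a'=a_{\C}-a_{\C_0}$,
\[
\langle(\Xi_{\C}-\Xi_0)f,f\rangle=a'(\hat u)+\min_{z\in H_0^1(\Omega)}\{2a'(\hat u,z)+a_{\C}(z)\}.
\]
This is a bounded quadratic form in $\hat u|_K\in H^1(K)$. For $g\in H^1(K)^*$, let $w_g\in H_0^1(\Omega)$ solve $(w_g,\cdot)_\Omega=g$. Then $g(\hat u)=-\int_{\partial\Omega}\TT w_g\cdot f$. By analytic regularity for the Dirichlet problem \cite{MN}, $\TT w_g$ extends holomorphically to a fixed complex neighborhood of $\partial\Omega$, with a bound $C\|g\|$. Thus $\hat u|_K=\int_{\partial\Omega} k(y)f(y)\,dS(y)$, where $k$ is an analytic function with values in $H^1(K)^3$. Substituting this in the quadratic form gives (b).

\emph{Sufficiency.} Put $E(u)=\langle(\Xi-\Xi_0)u|_{\partial\Omega},u|_{\partial\Omega}\rangle$. Let $\mathcal B$ be the real Hilbert space of square integrable holomorphic fields on a small connected complex neighborhood of $\partial\Omega$ that are real on $\partial\Omega$. Define $J:H^1(\Omega)\to\mathcal B$ by
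\[
\langle Ju,f\rangle=\int_{\partial\Omega}f\cdot u .
\]
The map $J$ is compact and has dense range. If the neighborhood is small enough, the kernel in (b) belongs to the Hilbert tensor product $\mathcal B\otimes\mathcal B$. So $E(u)=\langle YJu,Ju\rangle$ with a bounded symmetric $Y$. By (a), $YJ=0$ on $\Rig$.

By the Cauchy--Kovalevskaya theorem, in a fixed collar of $\partial\Omega$ there is a solution $w_f$ of $\LL_0w_f=0$ with zero trace and traction $f$. It satisfies $\|w_f\|_{C^1}\le C\|f\|_{\mathcal B}$. Let $K=\{x\in\Omega:\dist(x,\partial\Omega)>\delta\}$, with the Euclidean distance and $\delta$ small. Let $z_f\in H_0^1(\Omega)$ equal $w_f$ outside $K$ and solve $\LL_0z_f=0$ in $K$. Comparison with a cutoff of $w_f$ at distance $2\delta$ gives $\|z_f\|_\Omega^2\le C\delta\|f\|^2$. Define $O_\delta:H^1(\Omega)\to\mathcal B$ by
\[
\langle O_\delta u,f\rangle=\langle Ju,f\rangle-(z_f,u)_\Omega .
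\]
By Green's formula, $O_\delta u$ depends only on $u|_K$. Moreover $\|O_\delta-J\|\to0$. We have $O_\delta=J$ on solutions of $\LL_0u=0$ in $\Omega$, and $|O_\delta z|^2\le C\delta\|z\|_\Omega^2$ on $H_0^1(\Omega)$.

For small $\delta$, Lemma \ref{Lfeed} therefore gives $X_\delta=(1-YT_\delta)^{-1}Y$, with $X_\delta\to Y$, such that the objective form
\[
a_K(u)=\|u\|_K^2+\langle X_\delta O_\delta u,O_\delta u\rangle
\]
makes the right side of \eqref{real} equal to $\langle\Xi f,f\rangle$.

We claim that $a_K\ge\delta\|\cdot\|_K^2$ for some small $\delta$. Otherwise there are $u_\delta$, $\delta\to0$, with $\|u_\delta\|_K=1$ and $a_K(u_\delta)<\delta$. After subtracting rigid motions, we extend them to a bounded family in $H^1(\Omega)$ and pass to a weak limit $u$. Then $\|u\|_\Omega\le1$ and $O_\delta u_\delta\to Ju$. Hence $1+E(u)\le0$, and
\[
\langle\Xi u|_{\partial\Omega},u|_{\partial\Omega}\rangle\le\|u\|_\Omega^2+E(u)\le0 .
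\]
By (a) the trace of $u$ is rigid, so $E(u)=0$. This is a contradiction. Theorem \ref{T2} now applies to $a_K$ and gives the required medium.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The problem $\LL_0v=0$, $\TT v=\tau_kv$ is an elliptic boundary problem with analytic coefficients and boundary. So each $v_k$ is analytic on $\partial\Omega$ \cite[Chapter 6]{Mo}. Theorem \ref{T1} applies to
\[
\Xi=\Xi_0+\sum_{k=7}^n(\tau_k'-\tau_k)\,v_k\otimes v_k .\qedhere
\]
\end{proof}

\begin{remark}
The proof uses three dimensions to keep the pipes and the bodies of Lemma \ref{Lrein} disjoint, and to give curves zero capacity. It uses the vector character of elasticity in Lemma \ref{Lrein}. For a scalar conductivity the maximum principle imposes a sign on the kernel, so the literal analogue of Theorem \ref{T1} is false. We do not know whether the media in our theorems can be chosen isotropic.
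\end{remark}

\end{document}
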